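\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\s}{\mathbf{s}}
\renewcommand{\v}{\mathbf{v}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]
\newtheorem{proposition}{Proposition}[section]

\title{Private Interdependent Valuations beyond Submodularity:\\
The Optimal Approximation Ratio under Subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study auctions with interdependent values in which each of $n$ bidders privately knows both her signal and the function that turns everybody's signals into her value. Truthful mechanisms obtain a constant fraction of the optimal welfare when these functions are submodular over signals. When the functions are public, a constant fraction is possible under the weaker condition of \emph{subadditivity} over signals. For private subadditive functions, the best known approximation ratio was the trivial $n$, and no super-constant lower bound was known.

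We determine this ratio up to a constant factor. For a single item, the best ratio of an ex-post incentive compatible and individually rational mechanism is
$\Theta\big(2^{\sqrt{2\log_2 n}}\big)$.
Hence keeping the valuation functions private costs more than any polylogarithmic factor, and less than any polynomial one. Our mechanism runs in polynomial time, and we extend it to every matroid constraint with the same asymptotic guarantee. We also show that with binary signals the optimal ratio for a single item is $\Theta\big(2^{\sqrt{\log_2 n}}\big)$.
\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

A plot of farmland is up for auction, and it may soon be rezoned. One bidder has tested the soil, another has looked into road access, and a third has sounded out the town council. Rezoning needs all of these findings to be favorable, and it would double the worth of the plot. Each bidder thus cares about what the others have learned. Each bidder also has her own plans for the land, so nobody else knows how she converts the findings into a price.

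The first of these two features is the subject of the \emph{interdependent value} model of Milgrom and Weber~\cite{MW82}. Bidder $i$ holds a private signal $s_i$, and her value is $v_i(s_1,\ldots,s_n)$. The second feature was added by Eden, Goldner and Zheng~\cite{EGZ22}, who let the function $v_i$ be private as well. Without a restriction on the valuations, no truthful mechanism beats the factor $n$ obtained by picking a random winner, even if the functions are public~\cite{EFFG18}. Positive results therefore limit the complementarities among signals.

The natural limits mirror the complement-free hierarchy of Lehmann, Lehmann and Nisan~\cite{LLN06}: submodular, fractionally subadditive (XOS), and subadditive. For \emph{public} valuations all three levels admit a constant ratio. The $4$-approximation of Eden et al.~\cite{EFFGK19} is stated for submodularity over signals (SOS), but its analysis needs only subadditivity (Proposition~\ref{prop:public}). For \emph{private} valuations, the $O(\log^2 n)$-approximation of~\cite{EGZ22} under SOS was improved to a constant by Eden et al.~\cite{EFGMM23}. Their result covers every \emph{self-bounding} valuation, meaning that the losses caused by erasing one signal at a time add up to at most the value. It therefore covers XOS too. This leaves the top of the hierarchy:
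\begin{quote}
\emph{How much welfare can a truthful mechanism guarantee when the valuations are private and subadditive over signals?}
\end{quote}
The farmland belongs to this last level. The findings complement one another, so the valuations are not self-bounding. They are subadditive, because any function whose range lies within a factor of two is subadditive. The next example shows why such valuations are hard to handle.

\begin{example}[A clear favorite who almost never wins]\label{ex:crowd}
All $n$ bidders have the valuation $v(\s)=1+\prod_k s_k$, and all signals equal~$1$.\footnote{Adding $\epsilon s_j$ to the valuation of each bidder $j$ makes it strictly increasing in her own signal, as our model requires.} Everyone has value $2$, and some bidder, say Ann, wins with probability at most $1/n$.

Now change only Ann's type: her signal is $0$, and her value is $1.9$ whatever the signals are. Her rivals now have value $1$, so Ann is the clear favorite. However, her rivals' reports are the same as before, and her own value has gone down. Truthfulness then prevents her winning probability from going up (Proposition~\ref{prop:nec}), so it is still at most $1/n$.
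\end{example}

In this example each of the $n$ signals is responsible for half of the value. The guarantees of~\cite{EFGMM23,EFMM24} degrade linearly in the total influence of the signals, or in the number of influential signals, and so they give only $O(n)$ here. On the other hand, the example costs just a factor of two, since Ann's rivals are nearly as good as she is.

The loss grows when the example is stacked on itself. Ann's rivals can in turn be crowded out by a much larger group with half their value, that group by a still larger one, and so on. We will see that crowding out a group whose value is $2^m$ times the bottom value takes a group $2^m$ times as large. A loss of $2^R$ thus takes about $2^{1+2+\cdots+R}$ bidders. Our main result says that this calculation gives the right answer. All logarithms are to base~$2$.

\vspace{0.1in}
\noindent\textbf{Main Result} (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
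For a single item and private valuations that are subadditive over signals, the best approximation ratio of an ex-post IC-IR mechanism lies between $\frac1{32}\cdot 2^{\sqrt{2\log n}}$ and $18\cdot 2^{\sqrt{2\log n}}$.
\vspace{0.1in}

To our knowledge, these are the first sublinear upper bound and the first super-constant lower bound for this class. They also show that, within the complement-free hierarchy, subadditivity is exactly where private valuations become harder than public ones by more than a constant factor. The mechanism is prior-free, runs in polynomial time, and evaluates each valuation at only $n$ signal profiles. The lower bound applies to all randomized mechanisms that are truthful in expectation, regardless of running time.

We prove two further results.
\begin{itemize}
\item If the set of winners must be independent in a matroid, the ratio $O(2^{\sqrt{2\log n}})$ is still achievable in polynomial time (Theorem~\ref{thm:matroid}).
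\item If every signal is a single bit, the optimal ratio for a single item is $\Theta(2^{\sqrt{\log n}})$ (Theorem~\ref{thm:binary}). Coarse signals improve the exponent, but they do not bring back a constant ratio.
\end{itemize}

\subsection{Road Map}
Section~\ref{sec:prelims} defines the model and recalls the two facts about truthfulness that we use. Section~\ref{sec:upper} presents the single-item mechanism, with feasibility in Section~\ref{sec:feasible} and the welfare guarantee in Section~\ref{sec:approx}. Section~\ref{sec:lower} proves the matching lower bound. Sections~\ref{sec:matroid} and~\ref{sec:binary} treat matroids and binary signals. Short proofs of the known facts we rely on are collected in Appendix~\ref{app:missing}.

\subsection{Related Work}\label{sec:related}

\paragraph{Private valuation functions.}
The closest work is that of Eden, Goldner and Zheng~\cite{EGZ22}, and our mechanisms are built on its central idea. A bidder estimates her rivals' values without using her own signal, and she wins with probability inversely proportional to the number of rivals who appear competitive. The rivals she overlooks form a digraph of small out-degree, and a coloring of that digraph proves feasibility. Example~\ref{ex:crowd} and our lower bound also use a deviation identified there, in which a bidder changes her signal and offsets the change through her valuation. That paper asks in general terms about restrictions other than SOS, but it does not treat subadditivity.

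Eden et al.~\cite{EFGMM23} obtain a $5.55$-approximation for SOS and a tight $\Theta(d)$ for $d$-self-bounding valuations. Rounding values to powers of two appears in their paper, as does the remark that under SOS at most one bidder can more than halve a value. Eden, Feldman, Mauras and Mohan~\cite{EFMM24} improve the constant to $5$. They also give a $(d+1)$-approximation for matroids when at most $d$ signals are critical to each value. Subadditive valuations can force $d=\Omega(n)$ in both results.

\paragraph{Public valuation functions.}
Exact efficiency requires single-crossing conditions and is generally impossible with multi-dimensional types~\cite{DM00,JM01}. For a single item under SOS, the factor $4$ of~\cite{EFFGK19} was improved to $2$ for binary signals by Amer and Talgam-Cohen~\cite{AT21}, and to about $3.315$ in general by Lu, Sun and Zhou~\cite{LSZ22}. Feldman~\cite{Feldman26} recently proved that $3$ is the optimal factor for universally truthful mechanisms. Loiseau, Mauras and Xu~\cite{LMX26} study the complexity of finding the best mechanism for a given instance. Subadditivity over signals has been used to obtain constant guarantees in online selection and allocation~\cite{MMR24,FMMR25}. All of these papers assume that the valuation functions are known.

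\paragraph{Tools.}
The nested sets in Section~\ref{sec:matroid} are a form of the principal partition of a matroid (see Fujishige~\cite{Fujishige80}). This partition, and the sorted list of its densities, have been used for the matroid secretary problem~\cite{Soto13,SSZ23}. We prove the properties that we need. The distribution in our lower bound plays a role similar to that of the equal-revenue distribution in lower bounds for competitive auctions~\cite{GHKSW06}.

\section{Preliminaries}\label{sec:prelims}

There are $n\ge2$ bidders, and $[n]=\{1,\ldots,n\}$. Bidder $i$ has a signal $s_i\in S_i$, where $S_i=[0,1]$ unless we say that signals are binary, in which case $S_i=\{0,1\}$. She also has a valuation $v_i:\prod_j S_j\to\mathbb{R}_{\ge0}$, which is non-decreasing in every signal and strictly increasing in $s_i$. The pair $(v_i,s_i)$ is her private type. We write $(\s_A,\zero_{-A})$ for the profile $\s$ with all signals outside $A$ set to $0$, and $(0_i,\s_{-i})$ for $\s$ with only $s_i$ set to $0$.

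A mechanism receives a reported type from each bidder, with the valuation taken from the class under study. On reports $(\v,\s)$ it serves bidder $i$ with probability $x_i(\v,\s)$ and charges her $p_i(\v,\s)$ in expectation. Except in Section~\ref{sec:matroid}, there is one item, so feasibility means $\sum_i x_i\le1$, and the optimal welfare is $\opt=\max_i v_i(\s)$. A mechanism is an \emph{$\alpha$-approximation} if $\sum_i x_i(\v,\s)v_i(\s)\ge\opt/\alpha$ at every profile. Throughout,
\[
\Gamma=2^{\sqrt{2\log n}}.
\]

\begin{definition}[EPIC-IR]
A mechanism is \emph{ex-post incentive compatible and individually rational} (EPIC-IR) if for every profile $(\v,\s)$, every bidder $i$ and every type $(v_i',s_i')$,
\[
x_i(\v,\s)v_i(\s)-p_i(\v,\s)\ \ge\ \max\big\{0,\ x_i(\v',\s')v_i(\s)-p_i(\v',\s')\big\},
\]
where $\v'=(v_i',\v_{-i})$ and $\s'=(s_i',\s_{-i})$.
\end{definition}

\subsection{Subadditivity over Signals}

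\begin{definition}[Subadditivity]\label{def:subadd}
A valuation $v$ is \emph{subadditive over signals} if for every profile $\s$ and every partition $[n]=A\sqcup B$,
\[
v(\s)\ \le\ v(\s_A,\zero_{-A})+v(\s_B,\zero_{-B}).
\]
\end{definition}

Every SOS valuation is subadditive. Our mechanisms use subadditivity only through the following lemma.

\begin{lemma}\label{lem:one}
If $v$ is non-decreasing and subadditive, then at every profile $\s$ at most one bidder $i$ has $v(0_i,\s_{-i})<v(\s)/2$.
\end{lemma}
\begin{proof}
For $i\ne k$, subadditivity and monotonicity give
$v(\s)\le v(s_i,\zero_{-i})+v(0_i,\s_{-i})\le v(0_k,\s_{-k})+v(0_i,\s_{-i})$.
The last two terms cannot both be smaller than $v(\s)/2$.
\end{proof}

For comparison, we record what happens when only the signals are private.

\begin{proposition}[implicit in~\cite{EFFGK19}]\label{prop:public}
For a single item and public subadditive valuations, there is an EPIC-IR $4$-approximation.
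\end{proposition}

\subsection{Truthfulness}

We use one sufficient condition and one necessary condition, both from~\cite{EGZ22}.

\begin{proposition}[\cite{EGZ22}]\label{prop:suf}
Suppose that for every $i$ and $(\v_{-i},\s_{-i})$ there is a non-decreasing function $f$ with $x_i(\v,\s)=f(v_i(\s))$ for all types $(v_i,s_i)$. Then $x$ is EPIC-IR together with the payments
\begin{equation}\label{eq:payment}
p_i(\v,\s)=v_i(\s)f(v_i(\s))-\int_0^{v_i(\s)}f(t)\,dt.
\end{equation}
\end{proposition}

\begin{proposition}[\cite{EGZ22}]\label{prop:nec}
Consider an EPIC-IR mechanism, and two profiles $(\v,\s)$ and $(\v',\s')$ that differ only in the type of bidder $i$. If $v_i(\s)<v_i'(\s')$, then $x_i(\v,\s)\le x_i(\v',\s')$.
\end{proposition}

\section{$O\big(2^{\sqrt{2\log n}}\big)$-approximation under Subadditivity}\label{sec:upper}

\paragraph{High-level intuition.}
To apply Proposition~\ref{prop:suf}, we let bidder $i$ judge a rival $j$ by the \emph{shadow value} $v_j(0_i,\s_{-i})$, which does not depend on $i$'s report. As in~\cite{EGZ22}, she counts the rivals whose shadow values reach a window just below her own value, and her probability of winning is inversely proportional to this count. Under SOS the window can have relative width $1/\log n$. The count can double at most $\log n$ times, so a window in which it does not double is found at a constant loss in value.

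Under subadditivity, Example~\ref{ex:crowd} shows that the window must span a factor of two. Going down $\log n$ such windows would lose a factor of $n$. We therefore go down only $r\approx\sqrt{2\log n}$ windows and collect welfare from all of them. A window contributes its value multiplied by the ratio of two consecutive counts, and these ratios telescope.

Two more choices keep the loss beyond $\Gamma$ constant. We round each bidder's own value down to a power of two, so that a whole level uses only a constant amount of probability. We also discard a bidder who sees a rival far above her, so that only $O(r)$ levels are active. Feasibility then costs a factor of $O(r)$, which is recovered because the welfare is a sum of $r$ terms.

\paragraph{The mechanism.}
Let $r=\lceil\sqrt{2\log n}\,\rceil\ge2$. For a bidder $i$ and an integer $\mu$, define
\begin{equation}\label{eq:DH}
D_i(\mu)=\{j\ne i: v_j(0_i,\s_{-i})\ge2^{\mu-1}\},\qquad
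H_i(\mu)=\{j\ne i: v_j(0_i,\s_{-i})\ge2^{\mu+r}\},
\end{equation}
and let
\[
z_i(\mu)=\frac{\ind[H_i(\mu)=\emptyset]}{|D_i(\mu)|+1}.
\]
\begin{enumerate}
\item Collect the reports $(\v,\s)$. A bidder with $v_i(\s)=0$ is not served. Every other bidder has a \emph{level} $\lambda_i=\lfloor\log v_i(\s)\rfloor$.
\item Give the item to bidder $i$ with probability
\begin{equation}\label{eq:alloc}
x_i=\frac{z_i(\lambda_i)}{3(r+1)},
\end{equation}
and charge the payments in~\eqref{eq:payment}.
\end{enumerate}

\begin{lemma}\label{lem:epic}
The mechanism is EPIC-IR.
\end{lemma}
\begin{proof}
The sets in~\eqref{eq:DH} are determined by $\mu$ and $(\v_{-i},\s_{-i})$, and they shrink as $\mu$ grows. So $z_i(\cdot)$ is a non-decreasing function that does not depend on $i$'s report. Since $\lambda_i$ is a non-decreasing function of $v_i(\s)$, Proposition~\ref{prop:suf} applies.
\end{proof}

For the rest of the section we fix a profile $(\v,\s)$, and we write
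\[
U_\mu=\{j: v_j(\s)\ge2^\mu\}.
\]

\subsection{Feasibility}\label{sec:feasible}

A bidder may overlook a rival whose value she can more than halve. We separate such pairs by a coloring. The coloring is used only in the analysis.

\begin{lemma}\label{lem:color}
The bidders can be partitioned into three classes such that $v_j(0_i,\s_{-i})\ge v_j(\s)/2$ whenever $i\ne j$ lie in the same class.
\end{lemma}
\begin{proof}
Draw an arc $j\to i$ if $i\ne j$ and $v_j(0_i,\s_{-i})<v_j(\s)/2$. By Lemma~\ref{lem:one}, all out-degrees are at most one. Every nonempty induced subgraph therefore has no more arcs than vertices, so it has a vertex with at most two neighbors. Removing such a vertex, coloring the rest by induction, and putting the vertex back gives a proper $3$-coloring.
\end{proof}

Call a bidder \emph{active} if her value is positive and $H_i(\lambda_i)=\emptyset$. Only active bidders can win.

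\begin{lemma}\label{lem:active}
In each class of Lemma~\ref{lem:color}, the active bidders occupy at most $r+1$ levels.
\end{lemma}
\begin{proof}
Let $j$ have the highest level in the class. If $i$ is in the class and $\lambda_i\le\lambda_j-r-1$, then $v_j(0_i,\s_{-i})\ge2^{\lambda_j-1}\ge2^{\lambda_i+r}$. Hence $j\in H_i(\lambda_i)$, and $i$ is not active.
\end{proof}

\begin{lemma}\label{lem:feasible}
$\sum_i x_i\le1$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of bidders in one class and at one level $\mu$. For distinct $i,j\in Y$ we have $v_j(0_i,\s_{-i})\ge2^{\mu-1}$, so $j\in D_i(\mu)$. Thus $z_i(\mu)\le1/|Y|$ for each $i\in Y$, and $\sum_{i\in Y}z_i(\mu)\le1$. By Lemma~\ref{lem:active}, at most $3(r+1)$ such sets contain an active bidder.
\end{proof}

\subsection{Approximation}\label{sec:approx}

We begin with two inequalities that we will reuse. The first lets us credit a bidder at every level below her own.

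\begin{lemma}\label{lem:levels}
If each $z_i:\mathbb{Z}\to\mathbb{R}_{\ge0}$ is non-decreasing, then
\[
\sum_{i:\,v_i(\s)>0}v_i(\s)\,z_i(\lambda_i)\ \ge\ \frac12\sum_{\mu\in\mathbb{Z}}2^\mu\sum_{i\in U_\mu}z_i(\mu).
\]
\end{lemma}
\begin{proof}
For each bidder with positive value, $\sum_{\mu\le\lambda_i}2^\mu z_i(\mu)\le2^{\lambda_i+1}z_i(\lambda_i)\le2v_i(\s)z_i(\lambda_i)$. Sum over these bidders.
\end{proof}

The second takes the place of the doubling argument.

\begin{lemma}\label{lem:amgm}
Let $\Lambda\in\mathbb{Z}$ and $1\le N_\Lambda\le N_{\Lambda-1}\le\cdots\le N_{\Lambda-r}\le n$. Then
\[
\sum_{\mu=\Lambda-r+1}^{\Lambda}2^\mu\,\frac{N_\mu}{N_{\mu-1}}\ \ge\ \frac{r\,2^\Lambda}{\Gamma}.
\]
\end{lemma}
\begin{proof}
The geometric mean of the $r$ terms is
\[
2^{\Lambda-(r-1)/2}\,(N_\Lambda/N_{\Lambda-r})^{1/r}\ \ge\ 2^{\Lambda-(r-1)/2-(\log n)/r}.
\]
By the choice of $r$, each of $(r-1)/2$ and $(\log n)/r$ is at most $\frac12\sqrt{2\log n}$. The claim follows from the AM--GM inequality.
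\end{proof}

\begin{theorem}\label{thm:upper}
For private subadditive valuations, the mechanism is feasible, EPIC-IR, and an $18\Gamma$-approximation.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:epic} and~\ref{lem:feasible}, only the welfare remains to be bounded. Assume $\opt>0$. Let $\Lambda=\lfloor\log\opt\rfloor$ and $N_\mu=|U_\mu|$.

Take $\mu$ with $\Lambda-r+1\le\mu\le\Lambda$, and take $i\in U_\mu$. Shadow values are at most true values, which are below $2^{\Lambda+1}\le2^{\mu+r}$. Hence $H_i(\mu)=\emptyset$ and $D_i(\mu)\cup\{i\}\subseteq U_{\mu-1}$. This gives $z_i(\mu)\ge1/N_{\mu-1}$. By Lemmas~\ref{lem:levels} and~\ref{lem:amgm},
\[
\sum_i x_iv_i(\s)\ \ge\ \frac1{6(r+1)}\sum_{\mu=\Lambda-r+1}^{\Lambda}2^\mu\frac{N_\mu}{N_{\mu-1}}
\ \ge\ \frac{r}{6(r+1)}\cdot\frac{2^\Lambda}{\Gamma}\ \ge\ \frac{\opt}{18\,\Gamma}.
\]
The last step uses $r\ge2$ and $\opt<2^{\Lambda+1}$.
\end{proof}

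\paragraph{Remark on implementation.}
The mechanism evaluates $v_j$ only at $\s$ and at the $n-1$ profiles $(0_i,\s_{-i})$ with $i\ne j$. The sets in~\eqref{eq:DH} change at no more than $2(n-1)$ values of $\mu$, so the integral in~\eqref{eq:payment} is a sum of $O(n)$ terms. The proof never uses that signals are real numbers. It applies to multi-dimensional signals, provided that each signal space has a least element to play the role of $0$.

\section{A Matching Lower Bound}\label{sec:lower}

We now make the stacking argument of the introduction precise. Every hard valuation is, up to a small additive term, a private scale times a common factor. The common factor jumps from $1$ to $2$ when the sum of the signals reaches a threshold. We draw profiles that lie just below the threshold. In such a profile a bidder can halve her scale and raise her signal. This leaves her value almost unchanged, and it places her among the far more numerous bidders of the next lower scale. Feasibility in the new profile then limits what she could have received in the old one.

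The following definition also allows steps that lower the signal. They are needed only for binary signals.

\begin{definition}[Ladder]\label{def:ladder}
A \emph{ladder} consists of a step size $\delta\in(0,1]$ and pairs $(u_0,\sigma_0),\ldots,(u_R,\sigma_R)$, with $R\ge1$, $u_0=1$ and $u_1=2$. Each $\sigma_\tau$ is a signal available to all bidders, and each $\tau\in[R]$ satisfies one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\sigma_{\tau-1}=\sigma_\tau+\delta$ and $u_{\tau-1}=u_\tau/2$;
\item $\sigma_{\tau-1}=\sigma_\tau-\delta$ and $u_{\tau-1}=u_\tau$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:ladder}
If there is a ladder with $u_1u_2\cdots u_R\le n$, then every EPIC-IR single-item mechanism for private subadditive valuations has approximation ratio at least $u_R/11$.
\end{lemma}
\begin{proof}
\emph{The profiles.}
Let $\epsilon=1/(2R+1)$. For a rung $\tau\in\{0,\ldots,R\}$ and a threshold $T\in\mathbb{R}$, define
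\begin{equation}\label{eq:hard}
v_j^{\tau,T}(\s)=u_\tau\Big(1+\ind\Big[\sum_k s_k\ge T\Big]\Big)+\epsilon\big(s_j+2(R-\tau)\big).
\end{equation}
The first term takes values in $[u_\tau,2u_\tau]$, so it is subadditive. The second term, which we call the perturbation, is subadditive and lies in $[0,1]$. Hence $v_j^{\tau,T}$ is subadditive. It is also non-decreasing, and strictly increasing in $s_j$.

For $\bt\in\{0,\ldots,R\}^n$ and $d\in\{0,1,2\}$, let $P(\bt,d)$ be the profile in which each bidder $j$ has signal $\sigma_{\tau_j}$ and valuation $v_j^{\tau_j,T}$, where
\[
T=\sum_k\sigma_{\tau_k}+d\delta .
\]
Apart from the perturbation, bidder $j$'s value is $2u_{\tau_j}$ if $d=0$, and $u_{\tau_j}$ if $d\in\{1,2\}$. Fix an EPIC-IR mechanism, and write $x_i(\bt,d)$ for its allocation at $P(\bt,d)$.

\emph{Moving down one rung.}
Let $\mathbf{e}_i$ be the $i$th unit vector. We claim that whenever $\tau_i\ge1$,
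\begin{equation}\label{eq:step}
x_i(\bt,1)\ \le\ x_i(\bt-\mathbf{e}_i,0)+x_i(\bt-\mathbf{e}_i,2).
\end{equation}
In case (a) of Definition~\ref{def:ladder}, replacing $\tau_i$ by $\tau_i-1$ raises the sum of the signals by $\delta$. So $P(\bt,1)$ and $P(\bt-\mathbf{e}_i,0)$ have the same threshold, and they differ only in $i$'s type. The first term of her value is $u_{\tau_i}$ in the former and $2u_{\tau_i-1}=u_{\tau_i}$ in the latter.

In case (b), the sum of the signals falls by $\delta$. So $P(\bt,1)$ and $P(\bt-\mathbf{e}_i,2)$ have the same threshold, and they differ only in $i$'s type. The first term of her value is $u_{\tau_i}=u_{\tau_i-1}$ in both.

In either case her perturbation grows by at least $\epsilon(2-\delta)>0$. Proposition~\ref{prop:nec} now gives~\eqref{eq:step}.

\emph{The distribution.}
Draw the rungs independently from the distribution $\pi$ on $\{0,\ldots,R\}$ defined by $u_\tau\pi_\tau=\pi_{\tau-1}$ for $\tau\in[R]$. Write $\Pi(\bt)=\prod_j\pi_{\tau_j}$. Then
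\begin{equation}\label{eq:shift}
u_{\tau_i}\,\Pi(\bt)=\Pi(\bt-\mathbf{e}_i)\qquad\text{whenever }\tau_i\ge1.
\end{equation}
Since $u_\tau\ge2$ for $\tau\ge1$, we have $\pi_0>1/2$. Hence $\pi_R=\pi_0/(u_1\cdots u_R)\ge1/(2n)$. Some bidder is therefore on rung $R$ with probability at least $1-e^{-1/2}>0.39$, and the expected optimum at $P(\bt,1)$ is at least $0.39\,u_R$.

\emph{The welfare of the mechanism.}
At $P(\bt,1)$, the perturbations contribute at most $1$ to the welfare. The first terms of the bidders on rung $0$ also contribute at most $1$. By~\eqref{eq:step} and~\eqref{eq:shift}, the expectation of the remaining contribution is
\begin{align*}
\sum_i\sum_{\bt:\,\tau_i\ge1}\Pi(\bt)\,u_{\tau_i}\,x_i(\bt,1)
&\le\sum_i\sum_{\bt:\,\tau_i\ge1}\Pi(\bt-\mathbf{e}_i)\big(x_i(\bt-\mathbf{e}_i,0)+x_i(\bt-\mathbf{e}_i,2)\big)\\
&\le\sum_{\bt'}\Pi(\bt')\sum_i\big(x_i(\bt',0)+x_i(\bt',2)\big)\ \le\ 2,
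\end{align*}
where the last step is feasibility. The expected welfare is thus at most $4$. So the approximation ratio is at least $0.39\,u_R/4>u_R/11$.
\end{proof}

\begin{theorem}\label{thm:lower}
Every EPIC-IR single-item mechanism for private subadditive valuations has approximation ratio at least $\Gamma/32$.
\end{theorem}
\begin{proof}
Let $R\ge1$ be the largest integer with $R(R+1)/2\le\log n$. Set $\delta=1/R$, $u_\tau=2^\tau$ and $\sigma_\tau=1-\tau/R$. This is a ladder in which every step is of kind (a), and $u_1\cdots u_R=2^{R(R+1)/2}\le n$. By the maximality of $R$, we have $(R+3/2)^2>(R+1)(R+2)>2\log n$. Lemma~\ref{lem:ladder} gives a ratio of at least $2^R/11>\Gamma/(11\cdot2^{3/2})>\Gamma/32$.
\end{proof}

The deviations in the proof never change $T$. The bound therefore stands even if the seller is told $T$, so that the only private part of a valuation is the rung $\tau$.

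\paragraph{Extension to other factors.}
Fix $\beta>1$, and consider the valuations for which, at every profile, at most one rival can reduce the value by more than a factor of $\beta$. For this class the optimal single-item ratio is $\Theta\big(\beta^{\sqrt{2\log_\beta n}}\big)$, with constants that depend on $\beta$.

For the upper bound, use base $\beta$ in the levels, in~\eqref{eq:DH} and in the definition of $r$. Feasibility is unchanged, and the factor $1/2$ in Lemma~\ref{lem:levels} becomes $(\beta-1)/\beta$. For the lower bound, multiply the indicator in~\eqref{eq:hard} by $\beta-1$, take $u_\tau=\beta^\tau$, and let $R$ be the largest integer with $R(R+1)/2\le\log_\beta n$. The welfare is still at most $4$, and now $\pi_R\ge(\beta-1)/(\beta n)$. In particular, no constant ratio is possible even if no bidder can change a rival's value by more than one percent.

\section{$O\big(2^{\sqrt{2\log n}}\big)$-approximation for Matroids}\label{sec:matroid}

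In this section the winners must form an independent set of a matroid on $[n]$ with rank function $\rho$, and $\opt$ is the largest total value of an independent set. By Edmonds' theorem~\cite{Edmonds70}, a vector $x\ge0$ is the vector of marginals of a distribution over independent sets if and only if
\begin{equation}\label{eq:polytope}
\sum_{i\in Y}x_i\le\rho(Y)\qquad\text{for all }Y\subseteq[n].
\end{equation}

\paragraph{High-level intuition.}
We replace the number of rivals of bidder $i$ by her \emph{load}. Roughly speaking, this is the number of competing bidders per unit of rank in the part of the matroid where she lies. Rivals far above her are contracted. After the loads are sorted, each unit of rank behaves like a separate single-item auction, and Lemma~\ref{lem:amgm} applies to each unit.

\paragraph{Loads.}
For $W,H\subseteq[n]$ and an integer $d\ge1$, consider the problem
\begin{equation}\label{eq:max}
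\text{maximize}\quad|X\cap W|-d\,\rho(X)\quad\text{over}\quad H\subseteq X\subseteq[n].
\end{equation}

\begin{lemma}\label{lem:nested}
Problem~\eqref{eq:max} has a unique largest maximizer $F_d(W,H)$, which contains all other maximizers. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $F_d(W,H)\subseteq F_{d'}(W',H')$ whenever $d\ge d'$, $W\subseteq W'$ and $H\subseteq H'$;
\item $W\subseteq F_1(W,H)$, and $F_d(W,H)=\spn(H)$ for all $d>n$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take parameters as in (i). Let $X$ be a maximizer for $(d,W,H)$, and let $X'$ be a maximizer for $(d',W',H')$. The set $X\cap X'$ contains $H$, so the optimality of $X$ and submodularity give
\[
|(X\setminus X')\cap W'|\ \ge\ |(X\setminus X')\cap W|\ \ge\ d\big(\rho(X)-\rho(X\cap X')\big)\ \ge\ d'\big(\rho(X\cup X')-\rho(X')\big).
\]
Hence $X\cup X'$ is also a maximizer for $(d',W',H')$. With equal parameters, this shows that the maximizers are closed under union. With general parameters, it then gives (i).

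For (ii), when $d=1$, adding an element of $W$ never lowers the objective. When $d>n$, any $X$ with $\rho(X)>\rho(H)$ is strictly worse than $H$, and $\spn(H)$ is at least as good as any other feasible set of rank $\rho(H)$.
\end{proof}

Define the \emph{load} of a bidder $i$, and the \emph{sorted load} at a position $y\in[n]$, by
\[
\ell_i(W,H)=\big|\{d\ge1:i\in F_d(W,H)\}\big|,\qquad
a_y(W,H)=\big|\{d\ge1:\rho(F_d(W,H))\ge y\}\big|.
\]
By Lemma~\ref{lem:nested}, both are non-decreasing in $W$ and in $H$, and both take values in $\{0,\ldots,n\}\cup\{\infty\}$. We have $\ell_i\ge1$ for $i\in W$, and $a_y\ge1$ for $y\le\rho(W)$. Also, $a_y=\infty$ exactly when $y\le\rho(H)$. We use the convention $1/\infty=0$.

\paragraph{The mechanism.}
Keep $r$, the levels, and the sets in~\eqref{eq:DH}. Allocate according to~\eqref{eq:alloc}, but with
\[
z_i(\mu)=\frac1{\ell_i\big(D_i(\mu)\cup\{i\},\,H_i(\mu)\big)+1},
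\]
and charge the payments in~\eqref{eq:payment}. The function $z_i(\cdot)$ is non-decreasing and does not depend on $i$'s report, so the mechanism is EPIC-IR as in Lemma~\ref{lem:epic}. The sets $F_d$ can be found by submodular function minimization, and a point satisfying~\eqref{eq:polytope} can be decomposed into independent sets in polynomial time (see~\cite{Schrijver03}).

\subsection{Feasibility}

\begin{lemma}\label{lem:share}
For all $W,H$ and all $Y\subseteq W$,
\[
\sum_{i\in Y}\frac1{\ell_i(W,H)+1}\ \le\ \rho(H\cup Y)-\rho(H).
\]
\end{lemma}
\begin{proof}
Write $F_d=F_d(W,H)$. For $d\in[n]$, let $Y_d=Y\cap(F_d\setminus F_{d+1})$ be the members of $Y$ with load $d$. All other members of $Y$ have infinite load. Let $Z_d=H\cup Y_d\cup\cdots\cup Y_n$ and $Z_{n+1}=H$, so that $Z_{d+1}\subseteq F_{d+1}$. The optimality of $F_{d+1}$ and submodularity give
\[
\frac{|Y_d|}{d+1}\ \le\ \rho(F_{d+1}\cup Y_d)-\rho(F_{d+1})\ \le\ \rho(Z_d)-\rho(Z_{d+1}).
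\]
Summing over $d$ bounds the left side of the lemma by $\rho(Z_1)-\rho(H)\le\rho(H\cup Y)-\rho(H)$.
\end{proof}

\begin{lemma}\label{lem:matfeasible}
The allocation satisfies~\eqref{eq:polytope}.
\end{lemma}
\begin{proof}
Split the bidders with positive value into $3(r+1)$ groups, according to their class in Lemma~\ref{lem:color} and their level modulo $r+1$. It suffices to show that $\sum_{i\in Y}z_i(\lambda_i)\le\rho(Y)$ for every subset $Y$ of one group.

Let $C$ be the class containing $Y$, and let $\mu$ be a level that occurs in $Y$. Denote by $Y_\mu$ and $Y_{>\mu}$ the members of $Y$ at level $\mu$ and above level $\mu$. Put $W=C\cap U_\mu$ and $H=C\cap U_{\mu+r+1}$. For $i\in Y_\mu$, Lemma~\ref{lem:color} gives $W\subseteq D_i(\mu)\cup\{i\}$ and $H\subseteq H_i(\mu)$. Therefore $z_i(\mu)\le1/(\ell_i(W,H)+1)$.

The levels in $Y$ differ by multiples of $r+1$, so $Y_{>\mu}\subseteq H$. By Lemma~\ref{lem:share} and submodularity,
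\[
\sum_{i\in Y_\mu}z_i(\mu)\ \le\ \rho(H\cup Y_\mu)-\rho(H)\ \le\ \rho(Y_{>\mu}\cup Y_\mu)-\rho(Y_{>\mu}).
\]
The sum of the right-hand sides over $\mu$ telescopes to $\rho(Y)$.
\end{proof}

\subsection{Approximation}

The next lemma is the matroid counterpart of the ratio $N_\mu/N_{\mu-1}$.

\begin{lemma}\label{lem:sorted}
Let $W\subseteq W'$ and $H\subseteq H'$. Then
\[
\sum_{i\in W}\frac1{\ell_i(W',H')+1}\ \ge\ \sum_{y>\rho(H')}\frac{a_y(W,H)}{a_y(W',H')+1}.
\]
\end{lemma}
\begin{proof}
Write $F_d,a_y$ for the objects defined by $(W,H)$, and $F'_d,a'_y,\ell'_i$ for those defined by $(W',H')$. We first show that every set $Q\supseteq H$ satisfies
\begin{equation}\label{eq:outside}
|W\setminus Q|\ \ge\ \sum_{y>\rho(Q)}a_y.
\end{equation}
Let $Q_d=Q\cup F_d$. Compare the maximizer $F_d$ with the feasible set $F_d\cap Q_{d+1}$. Together with submodularity, this gives
\[
|W\cap(F_d\setminus Q_{d+1})|\ \ge\ d\big(\rho(F_d)-\rho(F_d\cap Q_{d+1})\big)\ \ge\ d\big(\rho(Q_d)-\rho(Q_{d+1})\big).
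\]
For $d\in[n]$, the sets on the left are disjoint subsets of $W\setminus Q$. Also $\rho(Q_{n+1})=\rho(Q)$, because $F_{n+1}=\spn(H)$. Summing over $d\in[n]$, we get
\[
|W\setminus Q|\ \ge\ \sum_{d=1}^n\big(\rho(Q_d)-\rho(Q)\big)\ \ge\ \sum_{d=1}^n\max\{0,\rho(F_d)-\rho(Q)\}\ =\ \sum_{y>\rho(Q)}a_y,
\]
which is~\eqref{eq:outside}.

Now apply~\eqref{eq:outside} with $Q=F'_{e+1}$, for each integer $e\ge0$. We have $i\notin F'_{e+1}$ exactly when $\ell'_i\le e$, and $y>\rho(F'_{e+1})$ exactly when $a'_y\le e$. Hence
\[
|\{i\in W:\ell'_i\le e\}|\ \ge\ \sum_{y:\,a'_y\le e}a_y.
\]
Multiply by $\frac1{(e+1)(e+2)}$ and sum over $e$. Since $\sum_{e\ge m}\frac1{(e+1)(e+2)}=\frac1{m+1}$, and $a'_y$ is finite exactly when $y>\rho(H')$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:matroid}
For every matroid and private subadditive valuations, the mechanism is feasible, EPIC-IR, and a $36\Gamma$-approximation.
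\end{theorem}
\begin{proof}
It remains to bound the welfare. Let $w_1\ge\cdots\ge w_k>0$ be the positive values in the optimal set found by the greedy algorithm, and let $\Lambda_y=\lfloor\log w_y\rfloor$. The greedy algorithm picks a basis of each $U_\mu$. So for $y\in[k]$, we have $\rho(U_\mu)\ge y$ if and only if $\mu\le\Lambda_y$.

Define $N_\mu^y=a_y(U_\mu,U_{\mu+r+1})$, which is non-increasing in $\mu$. For $i\in U_\mu$ we have $D_i(\mu)\cup\{i\}\subseteq U_{\mu-1}$ and $H_i(\mu)\subseteq U_{\mu+r}$. Therefore $z_i(\mu)\ge1/(\ell_i(U_{\mu-1},U_{\mu+r})+1)$. Apply Lemma~\ref{lem:sorted} with $(W,H)=(U_\mu,U_{\mu+r+1})$ and $(W',H')=(U_{\mu-1},U_{\mu+r})$ to get
\begin{equation}\label{eq:perlevel}
\sum_{i\in U_\mu}z_i(\mu)\ \ge\ \sum_{y>\rho(U_{\mu+r})}\frac{N_\mu^y}{N_{\mu-1}^y+1}.
\end{equation}

Fix $y\in[k]$. Position $y$ appears in~\eqref{eq:perlevel} for every $\mu\ge\Lambda_y-r+1$. Since $\rho(U_{\Lambda_y})\ge y>\rho(U_{\Lambda_y+1})$, we also have $1\le N^y_{\Lambda_y}\le\cdots\le N^y_{\Lambda_y-r}\le n$. In this range, adding $1$ to a denominator at most doubles it. Lemma~\ref{lem:levels}, inequality~\eqref{eq:perlevel} and Lemma~\ref{lem:amgm} now give
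\[
\sum_i x_iv_i(\s)\ \ge\ \frac1{6(r+1)}\sum_{y=1}^k\ \sum_{\mu=\Lambda_y-r+1}^{\Lambda_y}2^\mu\frac{N_\mu^y}{2N_{\mu-1}^y}
\ \ge\ \frac{r}{12(r+1)\Gamma}\sum_{y=1}^k2^{\Lambda_y}\ \ge\ \frac{\opt}{36\,\Gamma}.\qedhere
\]
\end{proof}

A single item is a matroid constraint. By Theorem~\ref{thm:lower}, the guarantee is therefore optimal for the class of matroids, up to a constant factor.

\section{$\Theta\big(2^{\sqrt{\log n}}\big)$-approximation for Binary Signals}\label{sec:binary}

We return to a single item, and let $S_i=\{0,1\}$. Call a bidder \emph{low} if her signal is $0$ and \emph{high} otherwise. A bidder's allocation cannot use her own signal directly, but she can be given one share for each of its two possible values. One of the two shares is then computed from her rivals' true values.

Let $k=\lceil\sqrt{\log n}\,\rceil$, and in this section set $r=k+1$. Define $H_i(\mu)$ as in~\eqref{eq:DH} with this $r$, and let
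\[
D_i^0(\mu)=\{j\ne i:v_j(0_i,\s_{-i})\ge2^{\mu-s_j}\},\qquad
D_i^1(\mu)=\{j\ne i:v_j(1_i,\s_{-i})\ge2^{\mu}\},
\]
\[
z_i(\mu)=\ind[H_i(\mu)=\emptyset]\left(\frac1{|D_i^0(\mu)|+1}+\frac1{|D_i^1(\mu)|+1}\right).
\]
The mechanism gives the item to each bidder $i$ of positive value with probability $x_i=z_i(\lambda_i)/(9(r+1))$, and charges the payments in~\eqref{eq:payment}.

\begin{theorem}\label{thm:binary}
For binary signals and private subadditive valuations, this mechanism is feasible, EPIC-IR, and a $432\cdot2^{\sqrt{\log n}}$-approximation. Every EPIC-IR mechanism for this setting has approximation ratio at least $2^{\sqrt{\log n}}/22$.
\end{theorem}
\begin{proof}
Truthfulness follows as in Lemma~\ref{lem:epic}.

\emph{Feasibility.}
Let $Y$ be the set of bidders in one class of Lemma~\ref{lem:color} and at one level $\mu$, and take distinct $i,j\in Y$. By monotonicity of $v_j$, we always have $j\in D_i^1(\mu)$. If both bidders are low, then $v_j(0_i,\s_{-i})=v_j(\s)\ge2^\mu$, so $j\in D_i^0(\mu)$. If both are high, then $v_j(0_i,\s_{-i})\ge2^{\mu-1}$ by Lemma~\ref{lem:color}, so again $j\in D_i^0(\mu)$.

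Thus the second fractions in $z_i$ sum to at most $1$ over $Y$. The first fractions sum to at most $1$ over the low members, and to at most $1$ over the high members. Hence $\sum_{i\in Y}z_i(\mu)\le3$. Lemma~\ref{lem:active} holds for any $r$, and it gives $\sum_i x_i\le1$.

\emph{Approximation.}
Assume $\opt>0$, and let $\Lambda=\lfloor\log\opt\rfloor$. Let $A_\mu$ and $B_\mu$ be the numbers of low and high bidders in $U_\mu$. For $\Lambda-k\le\mu\le\Lambda$, all the sets $H_i(\mu)$ are empty. A high bidder $i\in U_\mu$ has $|D_i^1(\mu)|+1=A_\mu+B_\mu$, and a low one has $|D_i^0(\mu)|+1=A_\mu+B_{\mu-1}$. Therefore
\[
\sum_{i\in U_\mu}z_i(\mu)\ \ge\ t_\mu:=\frac{B_\mu}{A_\mu+B_\mu}+\frac{A_\mu}{A_\mu+B_{\mu-1}},
\]
where a fraction with numerator $0$ is read as $0$. We claim that
\begin{equation}\label{eq:binary}
\sum_{\mu=\Lambda-k}^{\Lambda}2^\mu t_\mu\ \ge\ k\,2^{\Lambda-2-\sqrt{\log n}}.
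\end{equation}
If $B_{\Lambda-1}=0$, then $t_\Lambda=1$, and~\eqref{eq:binary} holds because $k\le4\cdot2^{\sqrt{\log n}}$.

Otherwise $1\le B_\mu\le B_{\mu-1}$ for all $\mu\le\Lambda-1$. For such $\mu$, if $A_\mu\le B_\mu$ or $A_\mu\ge B_{\mu-1}$, then $t_\mu\ge1/2$. In the remaining case,
\[
t_\mu\ \ge\ \frac{B_\mu}{2A_\mu}+\frac{A_\mu}{2B_{\mu-1}}\ \ge\ \sqrt{B_\mu/B_{\mu-1}}.
\]
So $t_\mu\ge\frac12\sqrt{B_\mu/B_{\mu-1}}$ in all cases. The geometric mean of the $k$ terms of~\eqref{eq:binary} with $\mu\le\Lambda-1$ is then at least
\[
\tfrac12\cdot2^{\Lambda-(k+1)/2}\,n^{-1/(2k)}\ \ge\ 2^{\Lambda-2-\sqrt{\log n}},
\]
and AM--GM proves~\eqref{eq:binary}. By Lemma~\ref{lem:levels}, the welfare is at least
\[
\frac{k}{18(k+2)}\,2^{\Lambda-2-\sqrt{\log n}}\ \ge\ \frac{\opt}{432\cdot2^{\sqrt{\log n}}}.
\]

\emph{Lower bound.}
Let $q=\lfloor\sqrt{\log n}\rfloor$, $R=2q-1$ and $\delta=1$. Set $u_\tau=2^{\lceil\tau/2\rceil}$, with $\sigma_\tau=1$ for even $\tau$ and $\sigma_\tau=0$ for odd $\tau$. This is a ladder whose odd steps are of kind (a) and whose even steps are of kind (b). We have $u_1\cdots u_R=2^{q^2}\le n$ and $u_R=2^q$. Lemma~\ref{lem:ladder} gives a ratio of at least $2^q/11\ge2^{\sqrt{\log n}}/22$.
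\end{proof}

\section{Conclusion}\label{sec:conclusion}

We determined, up to a constant factor, how much welfare a truthful mechanism can guarantee when interdependent valuations are private and subadditive over signals. The optimal ratio is $\Theta(2^{\sqrt{2\log n}})$ for a single item and for the class of matroids, whereas a factor of $4$ suffices for a single item with public valuations. Our feasibility arguments depend on the fact that adding rivals can only raise a bidder's load. We do not know an analogous quantity for more general constraints.

\vspace{0.3cm}
\noindent\textbf{Main open question.} Do private subadditive valuations admit an $n^{o(1)}$-approximation under every downward-closed constraint?
\vspace{0.3cm}

Our mechanisms are truthful in expectation, and we do not know whether a universally truthful mechanism can match them. It is also natural to ask how the ratio grows along the $q$-partitioning hierarchy of Bangachev and Weinberg~\cite{BW23}, which interpolates between XOS and subadditive functions.

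\appendix

\section{Missing Proofs}\label{app:missing}

\subsection{Proof of Proposition~\ref{prop:public}}
This is the random sampling auction of~\cite{EFFGK19}. Put each bidder in $A$ or in $B$, independently and with equal probabilities. Give the item to the bidder $i\in B$ with the largest score $v_i(\s_{A\cup\{i\}},\zero_{-(A\cup\{i\})})$, breaking ties in a fixed order. Raising $s_i$ for $i\in B$ raises her own score and leaves the other scores unchanged. The allocation is thus monotone in each bidder's signal, and with public valuations such an allocation is EPIC-IR with suitable payments~\cite{RTC16}.

Let $i^*$ have the highest value, and condition on $i^*\in B$. The sets $A\cup\{i^*\}$ and $B$ then have the same distribution. By subadditivity and monotonicity, the values of $v_{i^*}$ on these two sets of signals sum to at least $\opt$. So the expected score of $i^*$ is at least $\opt/2$. The winner's value is at least her score, which is at least the score of $i^*$. Since $i^*\in B$ with probability $1/2$, the expected welfare is at least $\opt/4$. \qed

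\subsection{Proof of Proposition~\ref{prop:suf}}
Fix truthful reports of the other bidders, and let $t^*=v_i(\s)$ be bidder $i$'s true value. A report $(v_i',s_i')$ affects her outcome only through $t=v_i'(s_i',\s_{-i})$. It gives her utility
\[
(t^*-t)f(t)+\int_0^tf(w)\,dw\ =\ \int_0^{t^*}f(w)\,dw-\int_t^{t^*}\big(f(w)-f(t)\big)\,dw.
\]
Because $f$ is non-decreasing, the last integral is non-negative for both $t\le t^*$ and $t\ge t^*$. So truthful reporting is optimal, and it yields utility $\int_0^{t^*}f(w)\,dw\ge0$. \qed

\subsection{Proof of Proposition~\ref{prop:nec}}
Let $(x,p)$ and $(x',p')$ be bidder $i$'s allocation and payment at the two profiles, and let $t<t'$ be her two values. Each of her two types can report the other, so $tx-p\ge tx'-p'$ and $t'x'-p'\ge t'x-p$. Adding these inequalities gives $(t'-t)(x'-x)\ge0$. \qed

\end{document}
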